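\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ci}{C^{\infty}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Global rigidity for totally non-symplectic actions]
{A short proof of global rigidity for totally non-symplectic Anosov actions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the global rigidity theorem of Fisher, Kalinin and Spatzier for totally non-symplectic Anosov actions on tori and nilmanifolds. It uses neither ergodic theory nor normal forms, and it does not require semisimplicity.
\end{abstract}

\maketitle

\section{Introduction}

The smooth conjugacy class of a single Anosov diffeomorphism can be changed by perturbing it near a periodic orbit. Commuting Anosov diffeomorphisms are far more constrained. Katok and Spatzier proved local rigidity for the standard algebraic Anosov actions of higher rank abelian groups \cite{KS}. They also conjectured that every suitably irreducible Anosov action of $\Z^k$, $k\ge2$, is algebraic up to a smooth change of coordinates.

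On a torus or a nilmanifold this is a question about the regularity of one map. By the theorems of Franks, Manning and Walters \cite{Fr,M,W}, an action $\alpha$ with an Anosov element is conjugate, by a bi-H\"older homeomorphism $\phi$, to an action $\rho$ by affine automorphisms, called its {\em linearization}. Kalinin and Sadovskaya \cite{KaSa} and Rodriguez Hertz \cite{RH07} obtained smooth conjugacies under assumptions of quasiconformality, pinching, or low dimension of the invariant foliations.

Fisher, Kalinin and Spatzier removed such assumptions for totally non-symplectic actions in \cite{FKS11}. Their proof passes to the suspension and combines cocycle rigidity, Pesin theory, smoothness of holonomies, measurable normal forms and a theorem of Montgomery and Zippin. In \cite{FKS13} they treated more general actions by a second method. It keeps the smooth invariant measure and the estimates from Pesin theory, and adds exponential mixing, which on nilmanifolds is a theorem of Gorodnik and Spatzier \cite{GS}, and a regularity theorem for distributions along H\"older foliations. Rodriguez Hertz and Wang \cite{RHW} then showed that one Anosov element suffices when $\rho$ has no rank one factor, by reducing this case to \cite{FKS13}. See \cite{Sp} for a recent survey. The purpose of this paper is to prove the theorem of \cite{FKS11} without any of these tools.

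The logarithms of the moduli of the joint eigenvalues of the linear part of $\rho$ extend to linear functionals on $\R^k$, the {\em Lyapunov exponents}. Their kernels cut $\R^k$ into open cones, the {\em Weyl chambers}. The action is {\em totally non-symplectic}, or {\em TNS}, if no exponent is a negative multiple of another. As specified in the introduction of \cite{FKS11}, the chambers in the hypothesis below are those of the linearization.

\begin{theorem}\label{main}
Let $\alpha$ be a $\Ci$ Anosov action of $\Z^k$, $k\ge2$, on a nilmanifold $N/\Gamma$, with TNS linearization $\rho$. If every Weyl chamber contains an element which is Anosov for $\alpha$, then the conjugacy $\phi$ between $\alpha$ and $\rho$ is a $\Ci$ diffeomorphism.
\end{theorem}

This is \cite[Theorem 1.1]{FKS11} without the assumption that $\rho$ is semisimple. In particular it includes the corollary on totally reducible actions given there. The statement is also covered by \cite{FKS13,RHW}, so what is new is the proof. Given $\phi$, the results we quote are the stable manifold theorem for Anosov diffeomorphisms, the interpolation inequality for $C^r$ norms, and elliptic regularity.

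The main idea is to show that $\phi$ carries translations between algebraic leaves to smooth maps, by approximating these maps explicitly. The $C^r$ norms of the approximations are allowed to grow exponentially. The rate of growth is fixed, whereas the rate of uniform convergence can be made as large as we like, so interpolation gives convergence in $C^r$.

Several ingredients come from earlier work. Transitive groups of smooth maps of a leaf were used to prove regularity of a conjugacy in \cite{KS}. Obtaining them as limits of holonomies, and finishing with elliptic regularity, is the plan of \cite{FKS11}; there, and later in \cite{GKS}, the limits are controlled by normal forms. Our approximations are a variant of the usual ones for a stable holonomy, as in \cite{Br}. Slow growth near a Weyl chamber wall is played against exponential mixing in \cite{FKS13}, and slow growth of holonomies is played against Diophantine estimates in \cite{RH05}. Here the elementary Lemma \ref{connect} takes the place of mixing. The estimates of Section \ref{estimates} are essentially those of \cite{FKS11,FKS13}, but we derive them from Taylor's formula. Finally, gaining regularity by interpolation is a standard device of KAM theory, and the averaging in Section \ref{averaging} is of a kind familiar from the theory of transformation groups \cite[Chapter V]{MZ}.

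\section{Preliminaries}\label{preliminaries}

We write $\alpha^c$ and $\rho^c$ for the maps given by $c\in\Z^k$. The letter $C$ denotes constants which may depend on chosen elements of $\Z^k$ and on an order of differentiation, but never on points of the manifold or on the time $n\ge0$.

\subsection{Nilmanifolds and the conjugacy}

Let $M=N/\Gamma$, where $N$ is a simply connected nilpotent Lie group and $\Gamma$ is a lattice. We identify $N$ with its Lie algebra by the exponential map and fix a Euclidean norm on it. Thus the identity element is $0$, automorphisms are linear, and subalgebras are subgroups. The corresponding right invariant metric descends to a distance $d$ on $M$. The map $(g,x)\mapsto gx$ is Lipschitz for $g$ in a bounded set, and there is $\delta_0>0$ such that
\begin{equation}\label{metric}
\begin{aligned}
d(gx,x)&\le |g| &&\text{for all } g\in N,\\
|g-g'|&\le C\,d(gx,g'x) &&\text{for } |g|,|g'|<\delta_0 .
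\end{aligned}
\end{equation}

An Anosov diffeomorphism of $M$ is topologically conjugate to a hyperbolic affine automorphism \cite{Fr,M}, every homeomorphism commuting with the latter is affine \cite{W}, and the conjugacy is bi-H\"older \cite[Theorem 19.1.2]{KH}. This defines $\phi$ and $\rho$. We will work with $\psi=\phi^{-1}$, so that
$$\alpha^c\circ\psi=\psi\circ\rho^c .$$
The copy of $M$ on which $\alpha$ acts will be smoothly embedded in some $\R^D$, and we regard $\psi$ as a map into $\R^D$. We fix a H\"older exponent $\theta\in(0,1)$ for both $\psi$ and $\phi$.

\subsection{Lyapunov exponents and stable manifolds}

The linear part of $\rho$ is the action on $N$ by automorphisms, also denoted by $\rho$, for which $\rho^c(gx)=\rho^c(g)\,\rho^c(x)$. It has an invariant splitting $N=\bigoplus N_\chi$, indexed by the Lyapunov exponents, such that all eigenvalues of $\rho^c$ on $N_\chi$ have modulus $e^{\chi(c)}$. No exponent is zero, since some $\rho^c$ is hyperbolic. As $[N_\chi,N_{\chi'}]\subset N_{\chi+\chi'}$, the subspaces
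$$N^s_c=\bigoplus_{\chi(c)<0}N_\chi,\qquad N^u_c=\bigoplus_{\chi(c)>0}N_\chi,\qquad V^\chi=\bigoplus_{t>0}N_{t\chi}$$
are subgroups. The $V^\chi$ are the {\em coarse Lyapunov subgroups}, and as a vector space $N$ is the direct sum of the distinct ones.

Let $c\in\Z^k$ lie in a Weyl chamber. Then $N=N^u_cN^s_c$. Indeed, the center $Z$ equals $(Z\cap N^u_c)(Z\cap N^s_c)$, and induction applies to $N/Z$. The multiplication $N^u_c\times N^s_c\to N$ is also a local diffeomorphism, so every compact set is covered by the image of a compact set. Since $M$ is compact, for any $x,y\in M$ we can write
\begin{equation}\label{product}
y=usx\qquad\text{with } u\in N^u_c,\quad s\in N^s_c,\quad |u|,|s|\le C.
\end{equation}

Suppose now that $\alpha^c$ is Anosov, with splitting $TM=E^s_c\oplus E^u_c$. The stable manifold theorem \cite{HPS,KH} provides embedded $\Ci$ discs $W^s_c(p)$ through the points $p$, tangent to $E^s_c$, of uniform size and with uniformly bounded derivatives of each order. In a ball of fixed radius about $p$, the disc consists of the points whose forward orbits stay close to that of $p$, and these orbits converge to that of $p$ at a uniform exponential rate. For small $g$, the forward $\rho^c$-orbits of $gx$ and $x$ stay close exactly when $g\in N^s_c$. Since $\psi$ and $\phi$ are uniformly continuous, after decreasing $\delta_0$ we have for all $x\in M$ and $|g|<\delta_0$
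\begin{equation}\label{stable}
\psi(gx)\in W^s_c(\psi(x))\iff g\in N^s_c .
\end{equation}
The same holds for the unstable discs $W^u_c$ and the group $N^u_c$.

\subsection{Coarse Lyapunov leaves}

Fix an exponent $\chi$, and put $V=V^\chi$ and $V_\delta=\{v\in V:|v|<\delta\}$. Take a point of $\ker\chi$ which lies on no other wall. The two chambers adjacent to it contain Anosov elements $a$ and $b$, with $\chi(a)<0<\chi(b)$. An exponent has different signs at $a$ and $b$ only if it is a multiple of $\chi$, and by the TNS assumption the multiple is positive. Hence
\begin{equation}\label{tns}
N^s_b\subset N^s_a\qquad\text{and}\qquad V=N^s_a\cap N^u_b .
\end{equation}
The hypotheses of the theorem enter only through the existence of this pair $a,b$. We keep $\chi$, $V$, $a$ and $b$ fixed until the end of the proof.

The group $V$ acts freely on $M$. Indeed, if $vx=x$, then $\rho^{na}(v)$ fixes a point and tends to $0$, so $v=0$ by \eqref{metric}. For $x\in M$ we define the {\em leaf} $W_x=\psi(Vx)$ and the bijection
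$$\psi_x:V\to W_x,\qquad \psi_x(v)=\psi(vx).$$
We give $W_x$ the topology which makes $\psi_x$ a homeomorphism. For $c\in\Z^k$ and $v,w\in V$ we have
\begin{equation}\label{equivariance}
\alpha^c(\psi_x(v))=\psi_{\rho^cx}(\rho^cv),\qquad \psi_{wx}(v)=\psi_x(vw).
\end{equation}

\begin{lemma}\label{charts}
The leaves are immersed $\Ci$ submanifolds tangent to $E=E^s_a\cap E^u_b$. There are a ball $B\subset\R^m$ centered at $0$, a number $\delta>0$, and for each $x\in M$ a chart $\sigma_x:B\to W_x$ with $\sigma_x(0)=\psi(x)$, such that
\begin{enumerate}
\item the derivatives of $\sigma_x$ of each order are bounded uniformly in $x$, and there is an affine $1$-Lipschitz map $\pi_x:\R^D\to\R^m$ with $\pi_x\circ\sigma_x=\mathrm{id}$;
\item the maps $h_x=\psi_x^{-1}\circ\sigma_x:B\to V$ are $\theta$-H\"older uniformly in $x$, and $h_x(\frac12B)\supset V_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
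Let $p=\psi(x)$. By \eqref{stable} and \eqref{tns}, near $p$ the disc $W^s_b(p)$ lies in $W^s_a(p)$. Hence $E^s_b\subset E^s_a$ and $E^s_a+E^u_b=TM$. So $W^s_a(p)$ and $W^u_b(p)$ are transverse in $M$ at $p$, and uniformly so by compactness. By the implicit function theorem, in a ball of fixed radius about $p$ their intersection is a graph over a neighborhood of $p$ in $p+E(p)\subset\R^D$, with uniformly bounded derivatives. Identify $E(p)$ isometrically with $\R^m$. Let $\sigma_x$ parametrize the graph over a small ball $B$, and let $\pi_x(q)$ be the orthogonal projection of $q-p$ to $E(p)$. This gives (1).

Again by \eqref{stable} and \eqref{tns}, the graph coincides with $\psi_x(V_{\delta_0})$ in a ball of fixed radius about $p$. So, if $B$ is small, $h_x$ is a homeomorphism onto an open subset of $V_{\delta_0}$. Now (2) follows from \eqref{metric}, the H\"older continuity of $\phi$ and the uniform continuity of $\psi$. By \eqref{equivariance} the discs $\sigma_{wx}(B)$, $w\in V$, form an open cover of $W_x$, which proves the first assertion.
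\end{proof}

\subsection{Two facts from analysis}

We write $\|\cdot\|_r$ for the $C^r$ norm of a vector valued function on a Euclidean ball. The interpolation inequality \cite[Theorem A.5]{Ho} states that
\begin{equation}\label{interpolation}
\|g\|_r\le C\,\|g\|_0^{1/(r+1)}\,\|g\|_{r+1}^{r/(r+1)},
\end{equation}
with $C$ independent of $g$. We use elliptic regularity in the following form \cite[Chapter 5, Section 11]{T}. If $P$ is an elliptic differential operator of order $l$ with smooth coefficients on a closed manifold, and both $g$ and the distribution $Pg$ are in $L^2$, then $g$ is in the Sobolev space $H^l$.

\section{Outline of the proof of Theorem \ref{main}}

For $x,y\in M$ we define the {\em translation}
$$T_{x,y}=\psi_y\circ\psi_x^{-1}:W_x\to W_y,\qquad \psi(vx)\mapsto\psi(vy).$$
The main step, carried out in Section \ref{translations}, is to show that translations are smooth, uniformly in $x$ and $y$. We choose $f\in\Z^k$ far from the origin but at bounded distance from $\ker\chi$. We find points $y_n$ close to $y$ whose images under $\rho^{nf}$ are close to that of $x$. To approximate $T_{x,y}$ we apply $\alpha^{nf}$, project to the nearby leaf $\alpha^{nf}(W_{y_n})$, and return by $\alpha^{-nf}$.

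Since $f$ is far from the origin, these maps converge very fast. Since it is near $\ker\chi$, the estimates of Section \ref{estimates} show that their derivatives grow comparatively slowly. Hence the limit is smooth by \eqref{interpolation}.

In Section \ref{averaging} we average over the translations of one leaf to see that $\psi_x$ is a diffeomorphism. Elliptic regularity then gives smoothness of $\psi$ on $M$.

\section{Uniform estimates along the leaves}\label{estimates}

In this section we bound the derivatives of $\alpha^{nc}$ along the leaves in terms of the growth of $\rho^{nc}$ on $V$. We begin with a standard estimate on compositions, cf.\ \cite[Section 3.3]{FKS13}.

\begin{lemma}\label{compositions}
Let $c\in\Z^k$ and $\lambda>0$. If $\|D\alpha^{nc}|_E\|\le Ce^{\lambda n}$, then $\|\alpha^{nc}\circ\sigma_x\|_r\le Ce^{r\lambda n}$ for every $r\ge1$.
\end{lemma}

\begin{proof}
It suffices to estimate the derivatives at $0$. Indeed, if $\sigma_x(t)=\psi(x')$, then $\sigma_x=\sigma_{x'}\circ(\pi_{x'}\circ\sigma_x)$ near $t$, and $\pi_{x'}\circ\sigma_x$ has bounded derivatives and sends $t$ to $0$.

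Put $x_n=\rho^{nc}x$ and consider the germs at $0$
$$A_n=\pi_{x_n}\circ\alpha^{nc}\circ\sigma_x,\qquad F_n=\pi_{x_{n+1}}\circ\alpha^c\circ\sigma_{x_n}.$$
They fix $0$, the $F_n$ have uniformly bounded derivatives, and $A_{n+1}=F_n\circ A_n$. Since $\alpha^{nc}\circ\sigma_x=\sigma_{x_n}\circ A_n$ near $0$, it is enough to show that $\|D^rA_n\|\le Ce^{r\lambda n}$ at $0$. For $r=1$ this is the hypothesis. For $r\ge2$ the chain rule gives
$$D^rA_{n+1}=DF_n\cdot D^rA_n+R_n,$$
where $R_n$ is a sum of terms $D^jF_n(D^{i_1}A_n,\dots,D^{i_j}A_n)$ with $j\ge2$ and $i_1+\dots+i_j=r$. By induction on $r$ we have $\|R_n\|\le Ce^{r\lambda n}$. As $D^rA_0=0$, we obtain
$$\|D^rA_n\|\le\sum_{i<n}\|DF_{n-1}\cdots DF_{i+1}\|\,\|R_i\|\le C\sum_{i<n}e^{\lambda(n-i)}e^{r\lambda i}\le Ce^{r\lambda n},$$
as required.
\end{proof}

\begin{proposition}\label{growth}
Let $c\in\Z^k$ and $\kappa>0$ satisfy $\|\rho^{nc}|_V\|\le Ce^{\kappa n}$, and put $\lambda=2\kappa/\theta$. Then $\|\alpha^{nc}\circ\sigma_x\|_r\le Ce^{r\lambda n}$ for every $r\ge1$.
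\end{proposition}

\begin{proof}
Let $\mu=\limsup\frac1n\log\sup_M\|D\alpha^{nc}|_E\|$, a finite number. By Lemma \ref{compositions} it suffices to show that $\mu\le\kappa/\theta$. Suppose that $\mu>\kappa/\theta$. Fix $\e>0$ and put $g=\alpha^{nc}\circ\sigma_x$. Lemma \ref{compositions} gives $\|g\|_2\le Ce^{2(\mu+\e)n}$, with $C$ depending on $\e$. On the other hand, by \eqref{equivariance} and \eqref{metric},
$$|g(t)-g(0)|\le C|\rho^{nc}h_x(t)|^\theta\le Ce^{\theta\kappa n}|t|^{\theta^2}.$$
Taylor's formula on the sphere $|t|=\tau$ in $B$ now yields
$$\|Dg(0)\|\le C\big(e^{\theta\kappa n}\tau^{\theta^2-1}+e^{2(\mu+\e)n}\tau\big).$$
For large $n$ take $\tau=e^{-(\mu+3\e)n}$. Since $x$ is arbitrary, we get
$$\mu\le\max\{\,\theta\kappa+(1-\theta^2)(\mu+3\e),\ \mu-\e\,\}.$$
This is false for small $\e$, because $\theta\kappa<\theta^2\mu$.
\end{proof}

\section{Smooth translations}\label{translations}

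By Lemma \ref{charts} there is a ball $B_0\subset B$ centered at $0$ with $h_x(B_0)\subset V_\delta$ for all $x$. This section is devoted to the following statement.

\begin{proposition}\label{smooth}
Every translation $T_{x,y}:W_x\to W_y$ is a $\Ci$ diffeomorphism. For each $r$, the $C^r$ norm of $T_{x,y}\circ\sigma_x$ on $B_0$ is bounded uniformly in $x,y\in M$.
\end{proposition}

We first construct the element $f$ and the points $y_n$. Fix a number $\kappa$ larger than $|\chi'(a)|$ for all exponents $\chi'$. What matters in the next lemma is that $\kappa$ does not depend on $K$.

\begin{lemma}\label{connect}
For every $K>0$ there is $f\in\Z^k$ such that
\begin{enumerate}
\item $\|\rho^{nf}|_V\|\to0$ and $\|\rho^{-nf}|_V\|\le Ce^{\kappa n}$;
\item for all $x,y\in M$ and $n\ge0$ there is $y_n\in M$ with
$$d(y_n,y)\le Ce^{-Kn}\qquad\text{and}\qquad d(\rho^{nf}y_n,\rho^{nf}x)\le Ce^{-Kn}.$$
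\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be a positive integer multiple of $b$ with $|\chi'(c)|>K$ for all exponents $\chi'$. Put $f=2c+ja$, where $j$ is the least positive integer for which $\chi(f)<0$. Then $\chi(a)\le\chi(f)<0$. The same inequalities hold for positive multiples of $\chi$, which proves (1).

By \eqref{product} we can write $\rho^{nc}y=us\,\rho^{nc}x$ with $u\in N^u_b$ and $s\in N^s_b$ bounded. Put $y_n=\rho^{-nc}(s)\,x$. Then
$$y=\rho^{-nc}(u)\,y_n\qquad\text{and}\qquad \rho^{nf}y_n=\rho^{n(c+ja)}(s)\,\rho^{nf}x .$$
Every exponent $\chi'$ occurring in $N^u_b$ has $\chi'(-c)<-K$. Every exponent occurring in $N^s_b$ has $\chi'(a)<0$ by \eqref{tns}, and so $\chi'(c+ja)<-K$. Now (2) follows from \eqref{metric}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}]
Fix $r\ge1$ and put $\lambda=2\kappa/\theta$. Choose $K$ so large that
\begin{equation}\label{beta}
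\beta:=\theta(\theta^2K-\kappa)>2r(r+1)\lambda .
\end{equation}
Take $f$ and $y_n$ from Lemma \ref{connect}, and put $x_n=\rho^{nf}x$ and $z_n=\rho^{nf}y_n$. We approximate $T_{x,y}\circ\sigma_x$ on $B_0$ by the maps
$$G_n=(\alpha^{-nf}\circ\sigma_{z_n})\circ\pi_{z_n}\circ(\alpha^{nf}\circ\sigma_x).$$
We claim that for $n\ge n_0$, with $n_0$ independent of $x$ and $y$, the map $G_n$ is defined on all of $B_0$ and
\begin{equation}\label{close}
\|G_n-T_{x,y}\circ\sigma_x\|_0\le Ce^{-\beta n}.
\end{equation}

Let $t\in B_0$, $v=h_x(t)$ and $w=\rho^{nf}v$, so that $\alpha^{nf}(\sigma_x(t))=\psi(wx_n)$. For large $n$ we have $w\in V_\delta$, and hence $\pi_{z_n}(\psi(wz_n))=h_{z_n}^{-1}(w)\in\frac12B$. The point $t'=\pi_{z_n}(\psi(wx_n))$ satisfies
$$|t'-h_{z_n}^{-1}(w)|\le|\psi(wx_n)-\psi(wz_n)|\le Ce^{-\theta Kn}.$$
So $t'\in B$ for large $n$, and $G_n(t)$ is defined. Moreover, $w'=h_{z_n}(t')$ satisfies $|w'-w|\le Ce^{-\theta^2Kn}$. Putting $v'=\rho^{-nf}w'$ we have
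$$G_n(t)=\alpha^{-nf}(\psi(w'z_n))=\psi(v'y_n),\qquad |v'-v|\le Ce^{(\kappa-\theta^2K)n}.$$
Since $T_{x,y}(\sigma_x(t))=\psi(vy)$ and $d(y_n,y)\le Ce^{-Kn}$, the H\"older continuity of $\psi$ gives \eqref{close}.

Proposition \ref{growth} applies to both $f$ and $-f$, so by the chain rule
$$\|G_n\|_{r+1}\le Ce^{2(r+1)\lambda n}.$$
Combining this with \eqref{close} and \eqref{interpolation} we obtain
$$\|G_{n+1}-G_n\|_r\le Ce^{-\beta n/(r+1)}\,e^{2r\lambda n},$$
which is summable by \eqref{beta}. Hence $G_n$ converges in $C^r$, and the $C^r$ norm of the limit $T_{x,y}\circ\sigma_x$ is bounded independently of $x$ and $y$.

As $r$ is arbitrary, $T_{x,y}$ is $\Ci$ near $\psi(x)$ as a map into $\R^D$. It is continuous as a map into $W_y$, so it is also $\Ci$ near $\psi(x)$ as a map into $W_y$. By \eqref{equivariance} we have $T_{x,y}=T_{wx,wy}$ for all $w\in V$, so $T_{x,y}$ is $\Ci$ on the whole leaf. The same is true of its inverse $T_{y,x}$.
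\end{proof}

\section{Averaging argument}\label{averaging}

It remains to pass from the translations to the conjugacy itself.

\begin{proposition}\label{leafwise}
For every $x\in M$ the map $\psi_x:V\to W_x$ is a $\Ci$ diffeomorphism. Its derivatives of each order at $0$ are bounded uniformly in $x$.
\end{proposition}

\begin{proof}
Fix $x$. For $u\in V$ the diffeomorphism $T_u=T_{x,ux}$ of $W_x$ satisfies
\begin{equation}\label{right}
T_u(\psi_x(w))=\psi_x(wu).
\end{equation}
Let $dv$ be a Haar measure on $V$. Take a smooth function $\eta\ge0$ on $W_x$, with compact support in a small neighborhood of $\psi(x)$, such that $\int_V\eta(\psi_x(v))\,dv=1$. Recalling that $V$ is a vector space, we define $\Phi:V\to V$ by
$$\Phi(w)=\int_V\eta(\psi_x(v))\;v^{-1}w\;dv=\int_V\eta\big(T_u(\psi_x(w))\big)\;u^{-1}\,du .$$
The two integrals agree by the substitution $v=wu$.

The first integral shows that $\Phi$ is smooth, and that $D\Phi(0)$ is close to the identity if the support of $\eta$ is small. Thus $\Phi$ is a local diffeomorphism at $0$. The second gives
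$$\Phi(h_x(t))=\int_V\eta\big(T_u(\sigma_x(t))\big)\;u^{-1}\,du,\qquad t\in B_0 .$$
Here only $u$ in a fixed compact set contribute, and by Proposition \ref{smooth} the $t$-derivatives of the integrand are bounded uniformly in $u$. So $\Phi\circ h_x$ is smooth, and therefore $h_x$ is smooth near $0$. In other words, $\psi_x^{-1}$ is smooth near $\psi(x)$. By \eqref{right} it is then smooth everywhere and has constant rank. Being a homeomorphism, it is a diffeomorphism.

Finally, keep $x$ fixed and let $y$ vary. On the neighborhood $h_x(B_0)$ of $0$ we have $\psi_y=(T_{x,y}\circ\sigma_x)\circ h_x^{-1}$, so the uniform bounds follow from Proposition \ref{smooth}.
\end{proof}

\begin{proof}[End of proof of Theorem \ref{main}]
Proposition \ref{leafwise} holds for every coarse Lyapunov subgroup. Choose a basis $\{X_i\}$ of the Lie algebra of $N$ with each $X_i$ in one of these subgroups. We regard $X_i$ as the vector field on $M$ which generates the volume preserving flow $x\mapsto\exp(tX_i)x$. By the proposition, all the derivatives $X_i^j\psi$ along this flow exist and are bounded on $M$. By dominated convergence of difference quotients, they are also the derivatives in the sense of distributions. Thus for every $l$ the elliptic operator $\sum_iX_i^{2l}$ sends $\psi$ to a bounded function. Hence $\psi\in H^{2l}$ for all $l$, and $\psi$ is $\Ci$ by the Sobolev embedding theorem.

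To see that $D\psi$ is invertible, identify $T_xM$ with the Lie algebra of $N$ by the derivative of $g\mapsto gx$. If $\alpha^c$ is Anosov, then by \eqref{stable} $D\psi$ maps $N^s_c$ into $E^s_c$ and $N^u_c$ into $E^u_c$. So the kernel of $D\psi(x)$ is preserved by both projections of the splitting $N^s_c\oplus N^u_c$. Let $X$ be in this kernel, and let $V$ be any coarse Lyapunov subgroup, with $a$ and $b$ as in \eqref{tns}. Projecting $X$ to $N^s_a$ and then to $N^u_b$, we find that its $V$-component is in the kernel too. This component vanishes, since $\psi_x:V\to W_x$ is a diffeomorphism. Hence $X=0$.

Thus $\psi$ is a smooth bijection with invertible derivative, and $\phi=\psi^{-1}$ is a $\Ci$ diffeomorphism.
\end{proof}

\begin{thebibliography}{FKS13}

\bibitem[Br]{Br} A. Brown, {\em Smoothness of stable holonomies inside center-stable manifolds and the $C^2$ hypothesis in Pugh--Shub and Ledrappier--Young theory}, arXiv:1608.05886.

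\bibitem[FKS11]{FKS11} D. Fisher, B. Kalinin, R. Spatzier, {\em Totally nonsymplectic Anosov actions on tori and nilmanifolds}, Geom. Topol. 15 (2011), 191--216; arXiv:0905.2642.

\bibitem[FKS13]{FKS13} D. Fisher, B. Kalinin, R. Spatzier, {\em Global rigidity of higher rank Anosov actions on tori and nilmanifolds}, with an appendix by J. F. Davis, J. Amer. Math. Soc. 26 (2013), 167--198.

\bibitem[Fr]{Fr} J. Franks, {\em Anosov diffeomorphisms}, Global Analysis, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 61--93.

\bibitem[GKS]{GKS} A. Gogolev, B. Kalinin, V. Sadovskaya, {\em Center foliation rigidity for partially hyperbolic toral diffeomorphisms}, arXiv:1908.03177.

\bibitem[GS]{GS} A. Gorodnik, R. Spatzier, {\em Mixing properties of commuting nilmanifold automorphisms}, Acta Math. 215 (2015), 127--159.

\bibitem[HPS]{HPS} M. Hirsch, C. Pugh, M. Shub, {\em Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

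\bibitem[Ho]{Ho} L. H\"ormander, {\em The boundary problems of physical geodesy}, Arch. Rational Mech. Anal. 62 (1976), 1--52.

\bibitem[KaSa]{KaSa} B. Kalinin, V. Sadovskaya, {\em Global rigidity for totally nonsymplectic Anosov $\Z^k$ actions}, Geom. Topol. 10 (2006), 929--954.

\bibitem[KH]{KH} A. Katok, B. Hasselblatt, {\em Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem[KS]{KS} A. Katok, R. Spatzier, {\em Differential rigidity of Anosov actions of higher rank abelian groups and algebraic lattice actions}, Proc. Steklov Inst. Math. 216 (1997), 287--314.

\bibitem[M]{M} A. Manning, {\em There are no new Anosov diffeomorphisms on tori}, Amer. J. Math. 96 (1974), 422--429.

\bibitem[MZ]{MZ} D. Montgomery, L. Zippin, {\em Topological transformation groups}, Interscience, 1955.

\bibitem[RH05]{RH05} F. Rodriguez Hertz, {\em Stable ergodicity of certain linear automorphisms of the torus}, Ann. of Math. 162 (2005), 65--107.

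\bibitem[RH07]{RH07} F. Rodriguez Hertz, {\em Global rigidity of certain abelian actions by toral automorphisms}, J. Mod. Dyn. 1 (2007), 425--442.

\bibitem[RHW]{RHW} F. Rodriguez Hertz, Z. Wang, {\em Global rigidity of higher rank abelian Anosov algebraic actions}, Invent. Math. 198 (2014), 165--209.

\bibitem[Sp]{Sp} R. Spatzier, {\em On the work of Zhiren Wang on rigidity in dynamics}, arXiv:2512.24444.

\bibitem[T]{T} M. Taylor, {\em Partial differential equations I. Basic theory}, Springer, 1996.

\bibitem[W]{W} P. Walters, {\em Conjugacy properties of affine transformations of nilmanifolds}, Math. Systems Theory 4 (1970), 327--333.

\end{thebibliography}

\end{document}
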